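\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pps}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EL}{\mathbf{EL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A short proof of the enriched MLS rigidity of Sinai billiards]
{A short proof of the enriched marked length spectral rigidity of Sinai billiards}
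\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The enriched marked length spectrum of a Sinai billiard is the marked length
spectrum of the double of its table. Finamore and Leguil proved that it
determines a finite-horizon table up to isometry. We give a short proof of their
theorem, which also covers infinite horizon and $C^2$ boundaries. Like theirs,
it starts from Otal's correspondence between geodesics. One explicit convex
function shows that this correspondence preserves almost all angles. The
isometry is then obtained from just two families of parallel lines on the table,
by comparing the parallelograms they bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The marked length spectrum of a closed surface lists, for each free homotopy
class, the least length of a loop in that class. Otal~\cite{Otal} and
Croke~\cite{Croke} showed that it determines a negatively curved metric up to
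isometry. The same is true in non-positive curvature, by Croke, Fathi and
Feldman~\cite{CFF}, and for metrics with Anosov geodesic flow, by Guillarmou,
Lefeuvre and Paternain~\cite{GLP}. Metrics with finitely many cone points were
treated by Hersonsky and Paulin~\cite{HP}, Duchin, Leininger and
Rafi~\cite{DLR}, Bankovic and Leininger~\cite{BL}, and Constantine~\cite{Con}.

For dispersing billiards, De Simoi, Kaloshin and Leguil~\cite{DKL} obtained
spectral determination of open tables under assumptions which include
analyticity and symmetry. Finamore and Leguil~\cite{FL} considered a Sinai table
$\D\subset\T^2$ through its \emph{double} $K$, the union of two copies of $\D$
with their boundaries identified. The curvature of $K$ is carried by curves, so
none of the results above applies to it. Let $l(c)$ be the length of a loop $c$
in $K$, that is, the Euclidean length of its projection to $\D$. The
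\emph{enriched marked length spectrum} is the function
\begin{equation}\label{eq:EL}
  \EL_\D(\alpha)=\inf\{l(c): c\in\alpha\}
\end{equation}
on the free homotopy classes of $K$. In~\cite{FL} it is introduced as a limit of
the spectra of Kourganoff's smooth approximations~\cite{Kou};
Appendix~\ref{sec:limit} checks that this limit is~\eqref{eq:EL}.

\begin{theoalph}\label{thm:main}
Let $\D,\D'\subset\T^2$ be Sinai tables with $C^2$ boundaries and doubles
$K,K'$. Suppose that $\EL_{\D'}\circ\psi_*=\EL_\D$ for some homeomorphism
$\psi\colon K\to K'$. Then $\phi(\D)=\D'$ for some isometry $\phi$ of $\T^2$.
\end{theoalph}

For finite horizon and $C^3$ boundaries this is \cite[Theorem~A]{FL}. The
marking $\psi$ is arbitrary: it is not assumed to respect the gluing curves.

\medskip
\noindent\textbf{Outline of the proof.}
The route from lengths to the Liouville current, then to angles, then to an
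isometry is due to Otal~\cite{Otal}, and it is also the route of~\cite{FL}. We
shorten each of its three steps. The tools we quote are textbook facts, listed
in \S\ref{ssec:facts}; no result of~\cite{FL} or of~\cite{Otal} is assumed.

\emph{From lengths to the current.}
Crofton's formula makes the Gromov product a scalar product of indicator
functions. Expanding such scalar products expresses the Liouville current in
terms of lengths (Proposition~\ref{pps:current}). Two tables with the same
spectrum thus have the same current, and almost every trajectory of one has a
partner in the other with the same endpoints at infinity.

\emph{From the current to angles.}
Let two trajectories cross at angle $\theta$, and their partners at angle
$\theta'$. For the convex function $\Phi$ with derivative
$-(\pi-\theta)/\sin\theta$, the mean gap between $\Phi(\theta')$ and the tangent
to $\Phi$ at $\theta$ is a positive multiple of the mean angle excess of a
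family of geodesic triangles. The gap is non-negative and the excess is
non-positive, so $\theta'=\theta$ almost everywhere
(Proposition~\ref{pps:angles}). This computation replaces Otal's lemma on
superadditive functions \cite[Lemme~8]{Otal}, and the argument with generalised
inverses and Young's identity in \cite[\S4.3]{FL}.

\emph{From angles to an isometry.}
We fix two generic directions on the table, and send a point $x$ to the
intersection of the partners of the two trajectories through $x$ in these
directions. A small parallelogram goes to a quadrilateral with the same sides
and angles. Such a quadrilateral is flat, so the diagonals agree too, and the
map is a local isometry. We never have to show that concurrent geodesics have
concurrent partners. This removes the need, met in \cite[\S\S4.3--4.4]{FL}, to
extend angle preservation to exceptional geodesics and to the walls, and to
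construct an isometry between the walls first.

We have not seen this choice of $\Phi$ or the parallelogram argument elsewhere.
The other ingredients are known, and are credited where they are proved.

\begin{rmk}
The proof uses classes whose shortest loops slide along an obstacle. It leaves
open the question, raised in~\cite{FL}, of whether the marked lengths of the
periodic billiard orbits alone determine the table.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sinai tables and their doubles}
Let $\pr\colon\R^2\to\T^2=\R^2/\Z^2$ be the projection. A \emph{Sinai table} is
the complement $\D$ of $m\geq1$ obstacles in $\T^2$, whose lifts to $\R^2$ are
bounded open convex sets with pairwise disjoint closures and $C^2$ boundaries of
curvature $\kappa>0$. Its double $K$ is a closed orientable surface of genus
$m+1\geq2$. The two copies of $\Int\D$ in $K$ are the \emph{sheets}.

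Near a gluing curve, let $s$ be the arc length parameter of the nearest point of
the curve, and $u$ the distance to it, with opposite signs on the two sheets. In
these coordinates the metric is
\begin{equation}\label{eq:metric}
  du^2+(1+\kappa(s)|u|)^2\,ds^2 .
\end{equation}
Thus $K$ is a $C^1$ surface with a continuous Riemannian metric, and tangent
vectors and angles make sense everywhere. A billiard trajectory which changes
sheet at each collision is a $C^1$ curve in $K$.

Let $(X,d)$ be the universal cover of $K$ and $\Gamma$ its deck group. The lifts
of the gluing curves are the \emph{walls}. They form a locally finite family of
disjoint curves, whose complement $X^\circ$ is locally Euclidean.

\subsection{Standard facts}\label{ssec:facts}
Complete simply connected Riemannian manifolds of non-positive curvature are
CAT(0), and so are their complete pointed Gromov--Hausdorff limits. The
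universal cover of a compact locally CAT(0) length space is CAT(0), and each
non-trivial deck transformation translates a geodesic line, its \emph{axis}, by
its minimal displacement. See \cite[II.1A.6, II.3.10, II.4.1, II.6.8,
II.6.10]{BH}. In a CAT(0) space the following hold.
\begin{itemize}
\item[(C1)] Local geodesics are geodesics, and two points are joined by a unique
geodesic segment. Two segments issuing from a point at angle $\pi$ form a
geodesic. Two rays from the same point which stay at bounded distance coincide
\cite[II.1.4, II.1.7, II.8.2]{BH}.
\item[(C2)] The angles of a geodesic triangle add up to at most $\pi$
\cite[II.1.7]{BH}.
\item[(C3)] If the angles of a geodesic quadrilateral add up to at least $2\pi$,
its convex hull is isometric to a convex Euclidean quadrilateral
\cite[II.2.11]{BH}.
\item[(C4)] The convex hull of two geodesic lines at bounded distance is
isometric to a Euclidean strip \cite[II.2.13]{BH}.
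\end{itemize}

Choose a homeomorphism from $K$ to an oriented hyperbolic surface. It identifies
$X$ with the Poincar\'e disc and $\Gamma$ with a cocompact Fuchsian group. Write
$\overline X=X\cup\partial X$ for the closed disc and $\partial^2X$ for the set
of ordered pairs of distinct points of $\partial X$, and fix $o\in X$. The
distance $d$ is quasi-isometric to the hyperbolic one, so by the Morse lemma
every $d$-geodesic is at uniformly bounded Hausdorff distance from a hyperbolic
geodesic \cite[I.8.19, III.H.1.7]{BH}. This gives (H1) and (H2) below.
\begin{itemize}
\item[(H1)] A geodesic line of $(X,d)$ has two distinct endpoints in
$\partial X$, and with them it cuts $\overline X$ into two relatively open
\emph{sides}. Rays with the same endpoint stay at bounded distance.
\item[(H2)] As the distance from $o$ to a geodesic line tends to infinity, the
diameter in the closed unit disc of the side not containing $o$ tends to $0$.
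\item[(H3)] Each $g\in\Gamma\setminus\{1\}$ has two fixed points
$g^\pm\in\partial X$, and $g^n\to g^+$ locally uniformly on
$\overline X\setminus\{g^-\}$ as $n\to+\infty$. The pairs $(g^-,g^+)$ are dense
in $\partial^2X$ \cite[\S5.3]{Bea}.
\end{itemize}
Two geodesic lines are \emph{linked} if their four endpoints are distinct and
alternate on $\partial X$. Linked lines meet.

\section{Geodesics of the double}\label{sec:geodesics}

The first two lemmas have counterparts in \cite[\S3]{FL}. We prove them directly
from~\eqref{eq:metric}.

\begin{lem}\label{lem:cat0}
The space $X$ is CAT(0). Its geodesics are the unit-speed $C^1$ curves which are
locally finite concatenations of straight segments and wall arcs, and the
Alexandrov angles between them are the Riemannian angles. An isometrically
embedded open Euclidean disc in $X$ meets no wall.
\end{lem}

\begin{proof}
Consider \eqref{eq:metric} on the whole $(s,u)$-plane. Take smooth positive
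functions $\kappa_n\to\kappa$ uniformly, and put
$G_n=1+\kappa_n(s)\sqrt{u^2+1/n}$. The metrics $du^2+G_n^2\,ds^2$ are complete,
have curvature $-\partial_u^2G_n/G_n<0$, and converge to \eqref{eq:metric} with
bi-Lipschitz constants tending to $1$. Hence \eqref{eq:metric} is CAT(0), the
surface $K$ is locally CAT(0), and $X$ is CAT(0).

Straight segments are locally minimising because the projection to $\T^2$
preserves length. Walls are locally minimising because \eqref{eq:metric}
dominates $ds^2$. As the metric tensor is continuous, the Alexandrov angle
between two such curves is the angle between their tangent vectors. By (C1),
their $C^1$ concatenations are geodesics. Conversely, a geodesic segment meets
finitely many walls, each in a connected set by (C1). It is straight in between,
and has angle $\pi$ at the junctions.

In particular geodesics branch at every point of a wall: one may follow the wall
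or leave along its tangent. An embedded open Euclidean disc is open in $X$, by
invariance of domain, and geodesics do not branch inside it.
\end{proof}

\begin{dfn}
An oriented geodesic line is \emph{regular} if it meets some wall and is tangent
to none. The set of unparametrised regular geodesics is denoted by $\G$.
\end{dfn}

\begin{lem}\label{lem:regular}
Let $x\in X^\circ$ and $\gamma\in\G$.
\begin{itemize}
\item[(i)] All but countably many unit vectors at $x$ are tangent to regular
geodesics.
\item[(ii)] A geodesic not contained in $\gamma$ meets it at most once, and
transversally. If it is a line, it meets $\gamma$ exactly when the two are
linked.
\item[(iii)] No other geodesic line has the same endpoints as $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Follow the billiard trajectory of a vector $v$ at $x$, changing sheet at
each transversal collision. If it becomes tangent to a wall, we may continue it
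along that wall. Then $v$ is tangent to the unique ray from $x$ to one of the
endpoints of the wall, which leaves countably many possibilities. If it meets no
wall, its projection is not dense in $\T^2$, so $v$ has rational slope. The same
applies to $-v$.

(ii) By Lemma~\ref{lem:cat0}, geodesics can branch only where they are tangent
to a wall. So a geodesic tangent to $\gamma$ is contained in $\gamma$. By (C1)
this includes any geodesic meeting $\gamma$ twice. If a line crosses $\gamma$,
the four rays from the crossing point have distinct endpoints, by (C1) and (H1),
and these endpoints alternate.

(iii) Such a line $\eta$ would bound a convex Euclidean strip with $\gamma$, by
(C4). A wall crossing $\gamma$ is linked with $\gamma$, so it also meets $\eta$.
It therefore passes through the interior of the strip, contrary to
Lemma~\ref{lem:cat0}.
\end{proof}

If $\gamma,\eta\in\G$ cross, let $\angle(\gamma,\eta)\in(0,\pi)$ be the
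anticlockwise angle from the tangent line of $\gamma$ to that of $\eta$. It does
not depend on the orientations of the two geodesics. The next observation is
Otal's.

\begin{lem}\label{lem:triangle}
Let $\gamma_1,\gamma_2,\gamma_3\in\G$ have six distinct endpoints, whose labels
in anticlockwise order are $1,2,3,1,2,3$. Then
$\angle(\gamma_1,\gamma_2)+\angle(\gamma_2,\gamma_3)
+\angle(\gamma_3,\gamma_1)\leq\pi$.
\end{lem}

\begin{proof}
The geodesics cross pairwise. If they are concurrent, the sum is $\pi$.
Otherwise they bound a triangle. Among the four sectors cut out by $\gamma_1$
and $\gamma_2$, the two which contain no endpoint of $\gamma_3$ have angle
$\angle(\gamma_1,\gamma_2)$. The line $\gamma_3$ starts and ends in the other
two, so between its two crossings it runs through one of the former. Thus
$\angle(\gamma_1,\gamma_2)$ is the angle of the triangle at
$\gamma_1\cap\gamma_2$. Permute the labels cyclically and apply (C2).
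\end{proof}

\section{Spectral rigidity}\label{sec:rigidity}

Let $\D$, $\D'$ and $\psi$ be as in Theorem~\ref{thm:main}. We use $\psi$ to
identify $K'$ with $K$ as a topological surface. Then $X$ and $X'$ are the same
oriented disc, with the same boundary and the same action of $\Gamma$, but with
two distances $d$ and $d'$. Primes refer to the second one. For $g\in\Gamma$ put
$\ell(g)=\EL_\D([g])$. Since $g\neq1$ has an axis,
\begin{equation}\label{eq:stable}
  \ell(g)=\min_{x\in X}d(x,gx)=\lim_{n\to\infty}\frac{d(o,g^no)}{n}.
\end{equation}
The hypothesis of the theorem is $\ell=\ell'$.

\subsection{The Liouville current}
We recall the classical construction; see \cite{Bon,Otal}, and \cite[\S4.1]{FL}
for the present setting. Let $\mu=\frac14\,dx\,d\omega$ be the Liouville measure
on the unit tangent bundles $T^1X$ and $T^1K$, where $dx$ is area and $\omega$
is the direction. It is invariant under the rotations $R_\theta$ of the fibres,
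and $\mu(T^1K)=\pi\Area(\D)$. By Lemma~\ref{lem:regular}(i), almost every vector
is tangent to a regular geodesic.

Oriented lines in the plane carry the density $d\rho\,d\omega$, where $\rho$ is
the signed distance to the origin. For lines crossing a curve at arc length $t$
and angle $\theta$, this density is $|\sin\theta|\,dt\,d\theta$, because
$|\partial\rho/\partial t|=|\sin\theta|$ at fixed $\omega$. The straight pieces
of a regular geodesic before and after a wall have the same coordinates
$(t,\theta)$ on that wall. Hence the density is preserved from each piece to the
next, and $\frac14\,d\rho\,d\omega$ defines a measure $\lambda$ on $\G$,
invariant under $\Gamma$ and under reversal of orientation. By construction
$\mu$ is the product of $\lambda$ with arc length along geodesics, and
\begin{equation}\label{eq:flux}
  d\lambda=\tfrac14\sin\theta\,dt\,d\theta,\qquad 0<\theta<\pi,
\end{equation}
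on the geodesics which cross any given geodesic from right to left.

By Lemma~\ref{lem:regular}(iii) we may regard $\G$ as a subset of $\partial^2X$.
It is Borel, since the regular geodesics crossing a given wall are an injective
Borel image of a Borel set of pairs $(t,\theta)$. So $\lambda$ becomes a Borel
measure on $\partial^2X$, the \emph{Liouville current}.

\begin{lem}\label{lem:crofton}
The measure $\lambda$ has the following properties.
\begin{itemize}
\item[(i)] The geodesics which contain, or end at, a given $p\in\overline X$
form a null set.
\item[(ii)] The geodesics which meet a given ball have finite measure.
\item[(iii)] The geodesics which separate $x,y\in X$ have measure $d(x,y)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) At each point other than $p$, at most two unit vectors are tangent to such
geodesics, by (C1) and (H1). (ii) These geodesics spend time at least $1$ in a
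larger ball, whose unit tangent bundle has finite $\mu$-measure. (iii) By (i)
and Lemma~\ref{lem:regular}(ii), up to a null set they are the geodesics which
cross $[x,y]$. By \eqref{eq:flux}, each direction of crossing contributes
$\frac12 d(x,y)$.
\end{proof}

\subsection{The spectrum determines the current}
The next proposition is a case of \cite[Th\'eor\`eme~2]{Otal}; see~\cite{MT} for
the general relation between lengths and currents. We prove it through the limit
of $\ell(g^nh^n)-\ell(g^n)-\ell(h^n)$, a device which goes back to
Otal~\cite{Otal2} and is used in \cite[\S4.2]{FL}. To compute this limit we read
Crofton's formula as an embedding in $L^2(\lambda)$, as in Robertson~\cite{Rob}.

\begin{pps}\label{pps:current}
We have $\lambda=\lambda'$ on $\partial^2X$.
\end{pps}

\begin{proof}
For $p\in\overline X$, let $\chi_p$ be the indicator function of the set of
regular geodesics which separate $p$ from $o$, and put
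\[
  \gp pq=\int\chi_p\chi_q\,d\lambda .
\]
For $x,y\in X$, Lemma~\ref{lem:crofton} gives
$d(x,y)=\int(\chi_x-\chi_y)^2\,d\lambda$. Since $\chi_o=0$, it follows that
\begin{equation}\label{eq:gromov}
  d(x,y)=d(o,x)+d(o,y)-2\gp xy .
\end{equation}
The function $\gp pq$ is finite and continuous on pairs of distinct points of
$\overline X$. Indeed, if $(p_n,q_n)\to(p,q)$ with $p\neq q$, then
$\chi_{p_n}\chi_{q_n}\to\chi_p\chi_q$ almost everywhere by
Lemma~\ref{lem:crofton}(i). For large $n$ these functions vanish on the
geodesics which miss a fixed ball, by (H2), so Lemma~\ref{lem:crofton}(ii)
allows dominated convergence.

Let $\zeta_1,\dots,\zeta_4\in\partial X$ be distinct and in anticlockwise order,
and consider the arcs $I=(\zeta_1,\zeta_2)$ and $J=(\zeta_3,\zeta_4)$. Off a
null set, the product
$(\chi_{\zeta_1}-\chi_{\zeta_2})(\chi_{\zeta_4}-\chi_{\zeta_3})$ is non-zero
exactly on the geodesics with one endpoint in $I$ and one in $J$. There it
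equals $1$, since $\zeta_1$ and $\zeta_4$ lie on the same side. Hence
\begin{equation}\label{eq:box}
  2\lambda(I\times J)=\gp{\zeta_1}{\zeta_4}+\gp{\zeta_2}{\zeta_3}
  -\gp{\zeta_1}{\zeta_3}-\gp{\zeta_2}{\zeta_4}.
\end{equation}

Write $|g|=d(o,go)$. Then \eqref{eq:gromov} reads
$|gh|=|g|+|h|-2\gp{g^{-1}o}{ho}$. Taking $h=g^n$ with $g\neq1$, we see that
$|g^{n+1}|-|g^n|$ converges, and \eqref{eq:stable} identifies the limit:
\[
  \ell(g)=|g|-2\gp{g^{-1}o}{g^+}.
\]
Now suppose that $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(g^-,h^-,h^+,g^+)$ for some
$g,h\in\Gamma$, and put $w_n=g^nh^n$. By (H3) we have $w_n^{-1}o\to h^-$, and
any small closed arc around $g^+$ is mapped into its own interior by $w_n$ for
large $n$, so $w_n^+\to g^+$. The last two formulas give
\begin{multline*}
  \tfrac12\bigl[\ell(w_n)-\ell(g^n)-\ell(h^n)\bigr]\\
  =\gp{g^{-n}o}{g^+}+\gp{h^{-n}o}{h^+}-\gp{g^{-n}o}{h^no}-\gp{w_n^{-1}o}{w_n^+},
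\end{multline*}
which tends to $2\lambda(I\times J)$ by \eqref{eq:box}. As $\ell=\ell'$, we
obtain $\lambda(I\times J)=\lambda'(I\times J)$. Such quadruples are dense by
(H3), and \eqref{eq:box} is continuous in the $\zeta_i$. So $\lambda$ and
$\lambda'$ have the same finite value on every box $I\times J$, and they are
equal.
\end{proof}

\subsection{Preservation of angles}
The measure $\lambda=\lambda'$ is carried by $\G\cap\G'\subset\partial^2X$. In
other words, almost every regular geodesic $\gamma$ of $X$ has a \emph{partner}
$\gamma'$, the regular geodesic of $X'$ with the same endpoints, and conversely.

Consider the pairs $(\gamma,\eta)\in\G\times\G$ in which $\eta$ crosses $\gamma$
from right to left. They have coordinates $(v,\theta)\in T^1X\times(0,\pi)$,
where $v$ and $R_\theta v$ are the tangent vectors of $\gamma$ and $\eta$ at the
crossing. By \eqref{eq:flux}, the measure $\lambda\otimes\lambda$ is
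$\frac14\sin\theta\,d\theta\,d\mu$ in these coordinates. Crossing from right to
left is a condition on the endpoints, by Lemma~\ref{lem:regular}(ii). So
$(\gamma,\eta)\mapsto(\gamma',\eta')$ defines a $\Gamma$-equivariant isomorphism
of measure spaces $(v,\theta)\mapsto(v',\theta')$, where
$\theta'=\theta'(v,\theta)=\angle(\gamma',\eta')$. Passing to the quotients by
$\Gamma$, we get
\begin{equation}\label{eq:law}
  \int_{T^1K}\int_0^\pi\Phi(\theta')\sin\theta\,d\theta\,d\mu
  =\mu'(T^1K')\int_0^\pi\Phi(\theta)\sin\theta\,d\theta
\end{equation}
for every Borel function $\Phi\geq0$.

\begin{pps}\label{pps:angles}
We have $\Area(\D)=\Area(\D')$, and $\theta'(v,\theta)=\theta$ almost
everywhere.
\end{pps}

\begin{proof}
Taking $\Phi=1$ in \eqref{eq:law} gives $\mu(T^1K)=\mu'(T^1K')$, which is the
first assertion. Put
\[
  E(\theta)=\int_{T^1K}\bigl(\theta'(v,\theta)-\theta\bigr)\,d\mu(v).
\]
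Let $a,b,c>0$ with $a+b+c=\pi$. Lemma~\ref{lem:triangle} applies to the partners
of the geodesics tangent to $v$, $R_av$ and $R_{a+b}v$. Thus, for almost every
$(v,a,b)$,
\[
  \theta'(v,a)+\theta'(R_av,b)+\theta'(R_{a+b}v,c)\leq\pi .
\]
Since rotations preserve $\mu$, this gives $E(a)+E(b)+E(c)\leq0$. Integrate with
respect to $da\,db$. Each of $a,b,c$ is distributed with density $\pi-\theta$ on
$(0,\pi)$, so
\begin{equation}\label{eq:excess}
  \int_0^\pi(\pi-\theta)E(\theta)\,d\theta\leq0 .
\end{equation}
Now take
\[
  \Phi(\theta)=\int_\theta^\pi\frac{\pi-s}{\sin s}\,ds .
\]
This function is strictly convex, because $s/\sin s$ is strictly increasing on
$(0,\pi)$, and $\Phi(\theta)\sin\theta$ is bounded. By convexity,
\[
  \Delta=\Phi(\theta')-\Phi(\theta)+\frac{\pi-\theta}{\sin\theta}\,(\theta'-\theta)
\]
is non-negative, and vanishes only where $\theta'=\theta$. Integrate $\Delta$
against $\sin\theta\,d\theta\,d\mu$. The first two terms cancel by
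\eqref{eq:law}, and the third gives the left-hand side of \eqref{eq:excess}.
Hence $\Delta=0$ almost everywhere.
\end{proof}

\subsection{From parallelograms to isometry}
Parametrise a geodesic $\gamma$ and its partner $\gamma'$ by arc length, and let
$0<|\theta|<\pi$. Whenever $R_\theta\dot\gamma(t)$ is tangent to a regular
geodesic $\eta_t$ which has a partner, define $T_\theta(t)$ by
\[
  \gamma'\cap\eta_t'=\{\gamma'(T_\theta(t))\}.
\]
The proof of the next lemma combines monotonicity with \eqref{eq:flux}. This
idea comes from \cite[\S4.4]{FL}, where it is applied after the walls have been
matched. We do not need to know that the translation is independent of $\theta$.

\begin{lem}\label{lem:translation}
For almost every $(\gamma,\theta)$, the function $T_\theta$ is defined almost
everywhere and is the restriction of a translation of $\R$.
\end{lem}

\begin{proof}
Reversing the $\eta_t$ if necessary, we may assume $\theta\in(0,\pi)$. We first
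show that $T_\theta$ is strictly increasing. Let $s<t$ be in its domain. If
$\eta_s$ and $\eta_t$ met, they would form with $\gamma$ a triangle with angles
$\theta$, $\pi-\theta$ and a third positive angle, contrary to (C2). So they are
disjoint, and by Lemma~\ref{lem:regular}(ii) their partners are disjoint too.
The line $\eta_t$ lies on the same side of $\eta_s$ as $\gamma(+\infty)$. So
does at least one of its endpoints, by Lemma~\ref{lem:regular}(iii). Hence
$\eta_t'$ lies on the same side of $\eta_s'$ as $\gamma'(+\infty)$, which means
that $T_\theta(s)<T_\theta(t)$.

For almost every $\gamma$, Proposition~\ref{pps:angles} shows that passing to
partners is given almost everywhere by $(t,\theta)\mapsto(T_\theta(t),\theta)$,
in the coordinates \eqref{eq:flux} along $\gamma$ and $\gamma'$. Since
$\lambda=\lambda'$,
\[
  \int_B\Leb(T_\theta^{-1}I)\sin\theta\,d\theta=\Leb(I)\int_B\sin\theta\,d\theta
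\]
for all Borel sets $B\subset(0,\pi)$ and all intervals $I$ with rational
endpoints. So, for almost every $\theta$, the map $T_\theta$ is defined almost
everywhere and preserves Lebesgue measure. By monotonicity, the preimage of
$[T_\theta(s),T_\theta(t)]$ is then $[s,t]$ up to a null set. Therefore
$T_\theta(t)-T_\theta(s)=t-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sheet $S\simeq\Int\D$ of $K$, and let $\widetilde S$ be its preimage in
$X$. Each direction on $\T^2$ defines a $\Gamma$-invariant parallel unit vector
field on $\widetilde S$. By Proposition~\ref{pps:angles},
Lemma~\ref{lem:translation} and Fubini's theorem, we can choose two such fields
$e_1$ and $e_2=R_\theta e_1$, with $0<\theta<\pi$, so that the following holds
for all $x$ in a set $P\subset\widetilde S$ of full measure:
\begin{itemize}
\item $e_1(x)$ and $e_2(x)$ are tangent to regular geodesics $\gamma_1$ and
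$\gamma_2$, which have partners crossing at the same oriented angle $\theta$;
\item the conclusion of Lemma~\ref{lem:translation} holds for
$(\gamma_1,\theta)$ and for $(\gamma_2,-\theta)$.
\end{itemize}
For $x\in P$, let $f(x)\in X'$ be the intersection point of $\gamma_1'$ and
$\gamma_2'$. If a straight segment $[x,x+te_i]\subset\widetilde S$ has both ends
in $P$, then $f(x+te_i)$ is the point of $\gamma_i'$ at signed distance $t$ from
$f(x)$, by the second property.

Let $U\subset\widetilde S$ be a small open parallelogram with sides parallel to
$e_1$ and $e_2$. For almost every $(x,y)\in U\times U$ we have $y=x+se_1+te_2$
with $st\neq0$, and the four corners
\[
  x,\qquad x+se_1,\qquad y,\qquad x+te_2
\]
belong to $P$. Their images under $f$ are then the vertices of a geodesic
quadrilateral with the same side lengths and the same angles. These angles add
up to $2\pi$. By (C3) the quadrilateral is Euclidean, hence congruent to the
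original parallelogram. Comparing diagonals gives
\begin{equation}\label{eq:diagonal}
  d'(f(x),f(y))=|x-y|\qquad\text{for almost every }(x,y)\in U\times U .
\end{equation}

The set $U_0$ of those $x\in U\cap P$ for which \eqref{eq:diagonal} holds for
almost every $y$ has full measure in $U$. Given $x,z\in U_0$, let $y\to z$
through points for which it holds at both $(x,y)$ and $(z,y)$. Then
$f(y)\to f(z)$, so $d'(f(x),f(z))=|x-z|$. Thus $f|_{U_0}$ extends to an
isometric embedding of $U$ in $X'$. These extensions are continuous and agree
almost everywhere with $f$. They therefore fit together into a locally isometric
map $\widetilde S\to X'$, which is $\Gamma$-equivariant because the construction
of $f$ is. Its image avoids the walls, by Lemma~\ref{lem:cat0}. As $S$ is
connected, the quotient map sends $S$ into a single sheet of $K'$. We obtain a
local isometry $\phi\colon\Int\D\to\Int\D'$.

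The differential of $\phi$ is locally constant, hence a constant matrix
$A\in O(2)$. On the connected set $\pr^{-1}(\Int\D)\subset\R^2$, the map
$x\mapsto\phi(\pr x)-\pr(Ax)$ is locally constant, hence equal to some
$b\in\T^2$. Replacing $x$ by $x+n$ with $n\in\Z^2$ gives $A\Z^2\subset\Z^2$, and
equality holds because $|\det A|=1$. So $\phi$ extends to the isometry
$x\mapsto Ax+b$ of $\T^2$. Finally, $\phi(\D)$ is a closed subset of $\D'$ with
the same area, by Proposition~\ref{pps:angles}. It must contain $\Int\D'$, and
so $\phi(\D)=\D'$.
\end{proof}

\appendix
\section{The enriched spectrum as a limit}\label{sec:limit}

In \cite{FL}, the double $K$ is realised as a surface in $\T^2\times\R$ whose
sheets are graphs over $\Int\D$ and which folds over $\partial\D$. Let
$l_\epsilon$ denote length for the metric $dx^2+dy^2+\epsilon^2dz^2$. The
enriched length of a non-trivial class $\alpha$ is defined there as the limit,
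for $\epsilon\to0$, of the $l_\epsilon$-length of the unique closed geodesic in
$\alpha$, which is $\inf_{c\in\alpha}l_\epsilon(c)$.

\begin{lem}
We have $\lim_{\epsilon\to0}\inf_{c\in\alpha}l_\epsilon(c)=\inf_{c\in\alpha}l(c)$.
\end{lem}

\begin{proof}
Since $l\leq l_\epsilon\leq l+\epsilon\,l_1$, it is enough to find loops
$c\in\alpha$ with $l_1(c)<\infty$ and $l(c)$ arbitrarily close to the infimum.
By Lemma~\ref{lem:cat0}, an $l$-shortest loop in $\alpha$ can be cut into
finitely many arcs, each in the closure of one sheet. Push each arc into its
sheet by replacing $|u|$ with $\max(|u|,\delta)$ in the coordinates
\eqref{eq:metric}, and rejoin the arcs by segments normal to the gluing curves.
The class is unchanged, and $l$ increases by $O(\delta)$. The pushed arcs have
finite $l_1$-length, since they lie in compact parts of the graphs. So do the
normal segments, since they are arcs of transverse intersections of the surface
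with vertical planes.
\end{proof}

\end{document}
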